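\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\wt}{\widetilde}
\newcommand{\du}{\dot u}
\newcommand{\eqdefa}{\overset{\rm def}{=}}
\DeclareMathOperator{\dive}{div}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title[Fujita--Kato solutions with bounded density]
{A short construction of global Fujita--Kato solutions of the 3-D
inhomogeneous incompressible Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of P.~Zhang's global existence theorem for the 3-D
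inhomogeneous incompressible Navier--Stokes system, with initial density
bounded above and away from zero and initial velocity small in
$\dot B^{1/2}_{2,1}$. All the time-weighted Chemin--Lerner estimates of that
theorem are recovered. The solution is not decomposed through a linearized
system. We prove one estimate in integer Sobolev spaces for $1<t<4$, and sum
its rescaled copies.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{INS}
\left\{
\begin{array}{l}
\p_t\rho+u\cdot\na\rho=0,\qquad (t,x)\in\R^+\times\R^3,\\
\rho(\p_tu+u\cdot\na u)-\D u+\na\pi=0,\\
\dive u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{array}
\right.
\end{equation}
for a viscous incompressible fluid with density $\rho$, velocity $u$ and
pressure $\pi$. No regularity is assumed of $\rho_0$, so that mixtures of
fluids with different densities are allowed.

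Three properties of \eqref{INS} are insensitive to the roughness of the
density. Pointwise bounds on $\rho$ are preserved by the flow. With
$D_t\eqdefa\p_t+u\cdot\na$, every smooth decaying field $v$ satisfies
\begin{equation}\label{transport}
\int_{\R^3}\rho D_tv\cdot v\,dx=\frac12\frac d{dt}\|\sqrt\rho\,v\|_{L^2}^2,
\end{equation}
which for $v=u$ yields the energy law. Finally, for $\lambda>0$, the
transformation
\begin{equation}\label{scaling}
(\rho,u,\pi)_\lambda(t,x)\eqdefa
(\rho,\lambda u,\lambda^2\pi)(\lambda^2t,\lambda x)
\end{equation}
maps solutions to solutions. Norms that it leaves invariant are called
critical.

Weak solutions of finite energy go back to Kazhikhov \cite{Ka}, Simon
\cite{Si} and Lions \cite{Li}, and strong solutions to Ladyzhenskaya and
Solonnikov \cite{LS}. For constant density, Fujita and Kato \cite{FK} obtained
global solutions from small data in the critical space $\dot H^{1/2}$.
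Critical results for densities with some Besov regularity are due to Danchin
\cite{D03} and Abidi \cite{Ab}. Merely bounded densities were treated in
\cite{DM,PZZ,CZZ} for subcritical velocities. Zhang \cite{Z} was the first to
combine a critical velocity with a rough density of large variation. We use
his notion of solution.

\begin{defi}\label{weak}
A triple $(\rho,u,\na\pi)$ is a global weak solution of \eqref{INS} if
$\dive u=0$ in the sense of distributions and if, for all scalar $\phi$ and
vector valued $\Phi$ in $C_c^\infty([0,\infty[\times\R^3)$,
\begin{gather}
\int_0^\infty\!\!\int_{\R^3}\rho(\p_t\phi+u\cdot\na\phi)\,dx\,dt
+\int_{\R^3}\rho_0\phi(0)\,dx=0,\label{weak1}\\
\int_0^\infty\!\!\int_{\R^3}\Bigl\{u\cdot\p_t\Phi+
\Bigl(\frac{\D u-\na\pi}{\rho}-u\cdot\na u\Bigr)\cdot\Phi\Bigr\}\,dx\,dt
+\int_{\R^3}u_0\cdot\Phi(0)\,dx=0.\label{weak2}
\end{gather}
\end{defi}

Our purpose is to give a short proof of the main theorem of \cite{Z}. We write
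$B^s$ for $\dot B^s_{2,1}$. The Besov and Chemin--Lerner norms are recalled in
Appendix \ref{app}.

\begin{thm}[Theorem 1.2 of \cite{Z}]\label{main}
Let $0<c_0\le C_0<\infty$. There are positive constants $\varepsilon_0$ and
$C$, depending only on $c_0$ and $C_0$, with the following property. If
$$
c_0\le\rho_0\le C_0,\qquad u_0\in B^{1/2},\qquad \dive u_0=0,\qquad
\|u_0\|_{B^{1/2}}\le\varepsilon_0,
$$
then \eqref{INS} has a global weak solution such that $c_0\le\rho\le C_0$,
$u\in C([0,\infty[;B^{1/2})\cap L^2(\R^+;B^{3/2})$ and, with all time norms
taken over $\R^+$,
\begin{equation}\label{goal}
\begin{split}
&\|u\|_{\wt L^\infty(B^{1/2})}+\|u\|_{\wt L^2(B^{3/2})}
+\|\sqrt t\,u\|_{\wt L^\infty(B^{3/2})}
+\|\sqrt t\,(\na u,\pi)\|_{L^2(\dot B^{1/2}_{6,1})}\\
&\quad+\|\sqrt t\,u_t\|_{\wt L^2(B^{1/2})}+\|tu_t\|_{\wt L^\infty(B^{1/2})}
+\|tD_tu\|_{\wt L^2(B^{3/2})}\le C\|u_0\|_{B^{1/2}}.
\end{split}
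\end{equation}
\end{thm}

Danchin and Wang \cite{DW} proved that these solutions are unique. Hao, Shao,
Wei and Z.~Zhang \cite{HSWZ} allowed vacuum and small data in $\dot H^{1/2}$.
Smallness in $\dot B^{1/2}_{2,\infty}$ was reached by Abidi, Gui and P.~Zhang
\cite{AGZ} and by Hao, Shao, Wei, P.~Zhang and Z.~Zhang \cite{HSWZZ}. For
densities of large variation, the existence proofs in \cite{AGZ,HSWZ,HSWZZ}
keep the device of \cite{Z}: the velocity is written as an infinite sum of
solutions of a linearized system. Related decompositions are used in two
dimensions in \cite{D24,SV}. The proof below does without this device.

\begin{rmk}
\begin{itemize}
\item[(1)] The only result about \eqref{INS} that we quote is local
solvability for $H^\infty$ data, which is also the starting point of the
earlier proofs. The other tools are the Sobolev, Gagliardo--Nirenberg, Moser
and Bernstein inequalities, the $L^p$ boundedness of the Riesz transforms, and
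Rellich's theorem.
\item[(2)] The proof also bounds $u_t$ in $L^1(\R^+;B^{1/2})$, so that $u$ is
absolutely continuous with values in $B^{1/2}$. See Remark \ref{extra} for two
further by-products.
\item[(3)] We do not discuss the two other theorems of \cite{Z}, on a large
vertical component and on the lifespan of large solutions.
\end{itemize}
\end{rmk}

We close the introduction with our notation. The positive constants $c$, $C$
and those implicit in $\lesssim$ depend only on $c_0$ and $C_0$. We write
$\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $\du$ for $D_tu$, and $[A;B]$ for
$AB-BA$. The projectors $\QQ\eqdefa\na\D^{-1}\dive$ and
$\PP\eqdefa{\rm Id}-\QQ$ are bounded on $L^p$ for $1<p<\infty$. Repeated
indices are summed. A \emph{smooth solution} on $[0,T[$ is a solution of
\eqref{INS} with
$$
c_0\le\rho\le C_0,\qquad (\rho-c_0,u,\na\pi)\in C^\infty([0,T[;H^\infty),
\qquad H^\infty\eqdefa\textstyle\bigcap_m H^m(\R^3).
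$$
Its pressure is normalized by $\pi(t)\in L^6$.

\section{Ideas of the proof and plan of the paper}\label{ideas}

Since $\rho$ is only bounded, one cannot usefully apply a dyadic block $\D_j$
to the momentum equation. The remedy in \cite{Z} is to write $u=\sum_ju_j$,
where
$$
\rho D_tu_j-\D u_j+\na\pi_j=0,\qquad\dive u_j=0,\qquad u_j|_{t=0}=\D_ju_0.
$$
Each $u_j$ then goes through four successive energy estimates, with various
time weights, and the lowest ones are closed by a bootstrap on a critical norm
of $u$.

We cut the time axis instead, into the intervals
$I_k\eqdefa\,]4^k,4^{k+1}[$, $k\in\Z$. By \eqref{scaling}, it suffices to
understand $I_0$. There time weights play no role, and we can afford integer
Sobolev norms that are stronger than the Besov norms in \eqref{goal}. The point
is to bound them by a quantity whose rescaled copies are summable. That
quantity is
$$
\delta(u_0)\eqdefa\|\min(1,|D|)u_0\|_2 .
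$$
Indeed, its rescaled copies satisfy
\begin{equation}\label{deltak}
\begin{split}
\delta_k\eqdefa\delta\bigl(2^ku_0(2^k\cdot)\bigr)
&=2^{-k/2}\|\min(1,2^k|D|)u_0\|_2\\
&\lesssim\sum_{j\in\Z}2^{-|j+k|/2}\,2^{j/2}\|\D_ju_0\|_2,
\end{split}
\end{equation}
and therefore
\begin{equation}\label{sum}
\sum_{k\in\Z}\delta_k\lesssim\|u_0\|_{B^{1/2}}.
\end{equation}

The next proposition replaces the linearized system. It is the energy estimate
for the difference between $u$ and the \emph{time-independent} low frequency
part of $u_0$.

\begin{prop}\label{prop1}
Let $(\rho,u,\pi)$ be a smooth solution on $[0,T[$ with $T>1$ and
$\delta\eqdefa\delta(u_0)\le1$. Then
$$
\int_0^1\|\na u\|_2^2\,dt\lesssim\delta^2.
$$
\end{prop}

\begin{proof}
Let $b\eqdefa{\bf 1}_{|D|\le1}u_0$ and $v\eqdefa u-b$. Both are divergence
free. By Plancherel's theorem and Bernstein's inequality,
$$
\|v(0)\|_2^2+\|\na b\|_2^2=\delta^2,\qquad \|\na b\|_3\lesssim\delta.
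$$
We test the equation $\rho D_tv-\D u+\na\pi=-\rho u\cdot\na b$ against $v$.
Using \eqref{transport} and $\|u\|_6\lesssim\|\na u\|_2$, we get
\begin{align*}
\frac12\frac d{dt}\|\sqrt\rho\,v\|_2^2+\|\na u\|_2^2
&=\int_{\R^3}\bigl(\na u:\na b-\rho(u\cdot\na b)\cdot v\bigr)\,dx\\
&\le C\delta\|\na u\|_2\bigl(1+\|\sqrt\rho\,v\|_2\bigr).
\end{align*}
Hence
$\frac d{dt}\|\sqrt\rho\,v\|_2^2+\|\na u\|_2^2\le
C\delta^2(1+\|\sqrt\rho\,v\|_2^2)$, and Gronwall's lemma gives the result.
\end{proof}

In particular $\|\na u(s)\|_2\lesssim\delta$ at some time $s\le1/2$. From then
on the problem is subcritical, with small data and on a bounded time interval.
For an interval $I$, set
\begin{align*}
E_I(u,\pi)\eqdefa{}&\|(\na u,u_t,\du)\|_{L^\infty(I;H^1)}
+\|(\na u,\pi)\|_{L^\infty(I;W^{1,6})}\\
&+\|(\p_t\du,\na^2\du)\|_{L^2(I;L^2)}.
\end{align*}

\begin{prop}\label{prop2}
There is $\eta\in\,]0,1]$, depending only on $c_0$ and $C_0$, such that every
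smooth solution on $[0,T[$ with $1<T\le4$ and $\delta(u_0)\le\eta$ satisfies
$$
E_{]1,T[}(u,\pi)\lesssim\delta(u_0).
$$
\end{prop}

This is proved in Section \ref{smoothing}, by applying one inequality for the
Stokes system first to $u$ and then to $\PP\du$. Appendix \ref{app} collects
the standard facts that we need on Besov norms and on smooth solutions.

\begin{rmk}
The ingredients have well-known ancestors. Splitting the data and estimating
the energy of the rough part is Calder\'on's method \cite{Ca}. Versions with a
variable threshold are used for weak--strong uniqueness in \cite{Ba,HSWZZ}.
Inequality \eqref{sum} expresses that $B^{1/2}$ is a real interpolation space
between $L^2$ and $\dot H^1$; compare the dynamic interpolation of \cite{D24}.
Restarting from a time at which $\|\na u\|_2$ is small is Leray's argument
\cite{Le}. Estimates on dyadic time intervals appear in \cite{HSWZZ}, where
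they rest on the functions $u_j$. What we add is that a frozen comparison
field suffices, and that the whole of \eqref{goal} then follows from the
triangle inequality in time.
\end{rmk}

Granting Proposition \ref{prop2}, we prove the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{sum}, we may fix $\varepsilon_0$ so that $\delta_k\le\eta$ for all
$k$.

\smallskip
\noindent$\bullet$ \emph{Approximate solutions.}
Let $u_0^n\eqdefa{\bf 1}_{1/n\le|D|\le n}u_0\in H^\infty$. Then $u_0^n\to u_0$
in $\dot H^{1/2}$, hence in $L^3$, and this truncation does not increase any
$\delta_k$. By truncating and mollifying $\rho_0-c_0$, choose
$\rho_0^n\in c_0+C_c^\infty$ with $c_0\le\rho_0^n\le C_0$ and
$\rho_0^n\to\rho_0$ in $L^1_{\rm loc}$. Let $(\rho^n,u^n,\pi^n)$ be the
maximal smooth solution given by Theorem \ref{local}, and put
$\du^n\eqdefa u^n_t+u^n\cdot\na u^n$.

If its lifespan were finite, one of the rescaled solutions
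$(\rho^n,u^n,\pi^n)_{2^k}$ would have lifespan $T\in\,]1,4]$. Proposition
\ref{prop2} would then contradict Lemma \ref{continuation}, because
$\|u\|_{W^{1,\infty}}\lesssim\|\na u\|_2+\|\na u\|_{W^{1,6}}$. So the solution
is global, and Proposition \ref{prop2} gives
\begin{equation}\label{unif}
E_{I_0}\bigl((u^n,\pi^n)_{2^k}\bigr)\lesssim\delta_k
\qquad\text{for all $k$ and $n$}.
\end{equation}
Since $H^1\hookrightarrow L^3$, scaling back yields
\begin{equation}\label{L3}
\|(u^n_t,\du^n)\|_{L^1(I_k;L^3)}\lesssim\delta_k,\qquad\text{whence}\qquad
\|u^n-u^n_0\|_{L^\infty(0,t;L^3)}\lesssim\sum_{4^k<t}\delta_k.
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Passage to the limit.}
By \eqref{unif}, both $u^n$ and $\du^n$ are bounded in
$H^1_{\rm loc}(]0,\infty[\times\R^3)$. Along a subsequence, they converge
weakly in this space and strongly in $L^2_{\rm loc}(]0,\infty[\times\R^3)$.
If $u$ is the limit of $u^n$, the limit of $\du^n$ is therefore
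$\du=u_t+u\cdot\na u$. We may also assume that $\rho^n\to\rho$ weakly-$*$ in
$L^\infty(\R^+\times\R^3)$, and that $\pi^n\to\pi$ weakly-$*$ in every
$L^\infty(I_k;W^{1,6})$. Then $\rho^n\du^n\to\rho\du$ as distributions, so
that almost everywhere
\begin{equation}\label{ae}
c_0\le\rho\le C_0,\qquad\dive u=0,\qquad\rho\du=\D u-\na\pi.
\end{equation}

By \eqref{L3} and \eqref{sum}, $u^n$ is bounded in $L^\infty(\R^+;L^3)$. Hence
$u^n\to u$ in $L^2_{\rm loc}([0,\infty[\times\R^3)$, which allows us to pass
to the limit in \eqref{weak1}. By weak lower semicontinuity, the limit
satisfies \eqref{unif} and \eqref{L3}. Thus $u_t$ and $\du$ belong to
$L^1(\R^+;L^3)$. As the last sum in \eqref{L3} tends to $0$ with $t$, we also
have
\begin{equation}\label{integral}
u(t)=u_0+\int_0^tu_t(t')\,dt'.
\end{equation}
By \eqref{ae}, the factor of $\Phi$ in \eqref{weak2} is
$\du-u\cdot\na u=u_t$, each term being in $L^1(\R^+;L^3)$. So \eqref{weak2}
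follows from \eqref{integral}.

\smallskip
\noindent$\bullet$ \emph{Summation over the time scales.}
For an interval $I\subset\R^+$, set
\begin{align*}
N_I(u,\pi)\eqdefa{}&\|u\|_{\wt L^2(I;B^{3/2})}
+\|\sqrt t\,u\|_{\wt L^\infty(I;B^{3/2})}
+\|\sqrt t\,(\na u,\pi)\|_{\wt L^2(I;\dot B^{1/2}_{6,1})}\\
&+\|u_t\|_{\wt L^1(I;B^{1/2})}+\|\sqrt t\,u_t\|_{\wt L^2(I;B^{1/2})}
+\|tu_t\|_{\wt L^\infty(I;B^{1/2})}\\
&+\|t\du\|_{\wt L^2(I;B^{3/2})}.
\end{align*}
The embeddings \eqref{embed} give $N_{I_0}\lesssim E_{I_0}$. Moreover, every
term of $N_I$ is critical. Indeed, under \eqref{scaling} with $\lambda=2^k$,
the norm of $t^aF$ in $\wt L^q(\dot B^\sigma_{p,1})$ is multiplied by
$\lambda^{m+\sigma-3/p-2/q-2a}$, where $m=1$ for $F=u$, $m=2$ for
$F=\na u,\pi$, and $m=3$ for $F=u_t,\du$. The exponent vanishes in all seven
cases. So \eqref{unif} implies
$$
N_{I_k}(u,\pi)=N_{I_0}\bigl((u,\pi)_{2^k}\bigr)\lesssim\delta_k.
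$$
Since $\|h\|_{L^q(\R^+)}\le\sum_k\|h\|_{L^q(I_k)}$ for $1\le q\le\infty$, we
conclude from \eqref{sum} that
$$
N_{\R^+}(u,\pi)\le\sum_{k\in\Z}N_{I_k}(u,\pi)\lesssim\|u_0\|_{B^{1/2}}.
$$
In view of \eqref{mink}, this gives $u\in L^2(\R^+;B^{3/2})$,
$u_t\in L^1(\R^+;B^{1/2})$, and the bound on every term of \eqref{goal} but the
first. Finally, \eqref{integral} shows that $u\in C([0,\infty[;B^{1/2})$ and,
after applying $\D_j$, that
$$
\|u\|_{\wt L^\infty(\R^+;B^{1/2})}\le\|u_0\|_{B^{1/2}}
+\|u_t\|_{\wt L^1(\R^+;B^{1/2})}\lesssim\|u_0\|_{B^{1/2}}.
$$
The theorem is proved.
\end{proof}

\begin{rmk}\label{extra}
Smallness was used only through $\sup_k\delta_k\le\eta$. By \eqref{deltak}, it
is thus enough that $u_0\in B^{1/2}$ be small in $\dot B^{1/2}_{2,\infty}$, as
in \cite{AGZ}. Also, the critical norm $\|\na u\|_{L^1(I;L^\infty)}$ may be
added to $N_I$, since $W^{1,6}\hookrightarrow L^\infty$. This recovers the
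bound $\|\na u\|_{L^1(\R^+;L^\infty)}\lesssim\|u_0\|_{B^{1/2}}$ of \cite{DW}.
\end{rmk}

\section{The proof of Proposition \ref{prop2}}\label{smoothing}

We begin with the classical $H^1$ inequality for the Stokes system. It
involves no derivative of the density.

\begin{lem}\label{stokes}
Let $J$ be an interval and $c_0\le\rho\le C_0$. If $v\in C^1(J;H^2)$ and
$f,\na q\in C(J;L^2)$ satisfy
$$
\rho v_t-\D v+\na q=f,\qquad\dive v=0,
$$
then
$$
\frac d{dt}\|\na v\|_2^2+c\|(v_t,\na^2v)\|_2^2\le C\|f\|_2^2.
$$
\end{lem}

\begin{proof}
Testing against $v_t$ gives
$\frac d{dt}\|\na v\|_2^2+c_0\|v_t\|_2^2\le c_0^{-1}\|f\|_2^2$. Moreover
$\D v=\PP(\rho v_t-f)$, so that $\|\na^2v\|_2\le C_0\|v_t\|_2+\|f\|_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Write $\delta=\delta(u_0)$. By Proposition \ref{prop1}, there is
$s\in[0,1/2]$ with $\|\na u(s)\|_2\lesssim\delta$. Let $J\eqdefa[s,T[$ and
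$I\eqdefa\,]1,T[$.

\smallskip
\noindent$\bullet$ \emph{Estimate for $u$.}
Let $y\eqdefa\|\na u\|_2^2$. We have
$$
\|u\cdot\na u\|_2^2\le\|u\|_6^2\|\na u\|_3^2\lesssim y^{3/2}\|\na^2u\|_2.
$$
Lemma \ref{stokes} with $f=-\rho u\cdot\na u$ and Young's inequality give
$$
y'+c\|(\du,\na^2u)\|_2^2\le Cy^3.
$$
For $\eta$ small, comparison with $y'=Cy^3$ shows that
$y\le y(s)(1-8Cy(s)^2)^{-1/2}\le2y(s)$ on $J$. Integrating in time, we obtain
\begin{equation}\label{first}
\|\na u\|_{L^\infty(J;L^2)}+\|\na u\|_{L^2(J;H^1)}+\|\du\|_{L^2(J;L^2)}
\lesssim\delta.
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Estimates at a fixed time $t\in J$.}
We split
$$
\du=w+g,\qquad w\eqdefa\PP\du,\qquad g\eqdefa\QQ\du=\QQ(u\cdot\na u).
$$
The fields $u\cdot\na u_t$ and $u_t\cdot\na u$ have the same divergence
$\p_iu^j\p_ju^i_t$. Hence the gradient field $g$ satisfies
\begin{equation}\label{g}
\dive g=\p_iu^j\p_ju^i,\qquad\D g=\na\dive g,\qquad g_t=2\QQ(u_t\cdot\na u).
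\end{equation}
The momentum equation gives $\D u=\PP(\rho\du)$ and $\na\pi=-\QQ(\rho\du)$, so
\begin{equation}\label{elliptic}
\|(\na^2u,\na\pi)\|_p\lesssim\|\du\|_p\qquad\text{for }p=2,6.
\end{equation}
By the Gagliardo--Nirenberg inequality, \eqref{first} and \eqref{elliptic},
$$
\|\na u\|_\infty\lesssim\|\na u\|_2+\|\na^2u\|_6\lesssim\delta+\|\na\du\|_2.
$$
Consequently
$$
\|\na g\|_2=\|\dive g\|_2\le\|\na u\|_2\|\na u\|_\infty
\lesssim\delta\bigl(\delta+\|\na\du\|_2\bigr).
$$
For $\eta$ small, it follows that $\|\na\du\|_2\lesssim\delta+\|\na w\|_2$.
We also have $\|u_t\|_6\le\|\du\|_6+\|u\|_6\|\na u\|_\infty$ and
$\|u\|_\infty\lesssim\|u\|_6+\|\na u\|_\infty$, with $\|u\|_6\lesssim\delta$.
Altogether,
\begin{equation}\label{fixed}
\|\na\du\|_2+\|(u_t,\na^2u,\na\pi)\|_6+\|(u,\na u)\|_\infty
\lesssim\delta+\|\na w\|_2.
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Estimate for $w$.}
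We apply $D_t$ to the momentum equation. Since $D_t\rho=0$,
$$
\rho D_t\du-\D\du+\na D_t\pi
=-\D u\cdot\na u-2\p_iu\cdot\na\p_iu+\p_i\pi\,\na u^i\eqdefa R.
$$
By \eqref{g}, this is a Stokes system for the divergence free field $w$:
$$
\rho w_t-\D w+\na(D_t\pi-\dive g)=R-\rho u\cdot\na\du-\rho g_t\eqdefa F.
$$
We use H\"older's inequality, the formula for $g_t$ in \eqref{g}, the
embedding $\|u\|_\infty+\|\na u\|_3\lesssim\|\na u\|_{H^1}$ and \eqref{fixed}
to find
\begin{equation}\label{F}
\begin{split}
\|F\|_2+\|g_t\|_2
&\lesssim\|\na u\|_3\|(u_t,\na^2u,\na\pi)\|_6+\|u\|_\infty\|\na\du\|_2\\
&\lesssim\|\na u\|_{H^1}\bigl(\delta+\|\na w\|_2\bigr).
\end{split}
\end{equation}
The field $z\eqdefa(t-s)w$ vanishes at $t=s$ and solves the system of Lemma
\ref{stokes} with $f=\rho w+(t-s)F$. Therefore, on $J$,
$$
\frac d{dt}\|\na z\|_2^2+c\|(z_t,\na^2z)\|_2^2
\le C\|\du\|_2^2+C\|\na u\|_{H^1}^2\bigl(\delta^2+\|\na z\|_2^2\bigr).
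$$
Gronwall's lemma and \eqref{first} give
$$
\|\na z\|_{L^\infty(J;L^2)}+\|(z_t,\na^2z)\|_{L^2(J;L^2)}\lesssim\delta.
$$
Integrating $z_t$ from $s$ gives $\|z\|_{L^\infty(J;L^2)}\lesssim\delta$ as
well. Since $(t-s)w_t=z_t-w$ and $t-s\ge1/2$ on $I$, we arrive at
\begin{equation}\label{w}
\|w\|_{L^\infty(I;H^1)}+\|(w_t,\na^2w)\|_{L^2(I;L^2)}\lesssim\delta.
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Conclusion.}
Let $t\in I$. By \eqref{w}, every term of \eqref{fixed} is $\lesssim\delta$.
Hence \eqref{elliptic} and \eqref{first} give
$$
\|(\na u,\pi)\|_6\lesssim\|(\na^2u,\na\pi)\|_2\lesssim\|\du\|_2
\le\|w\|_2+\|u\|_\infty\|\na u\|_2\lesssim\delta.
$$
Thus $\|(\na u,\du)\|_{H^1}+\|(\na u,\pi)\|_{W^{1,6}}\lesssim\delta$. Next,
\eqref{F} gives $\|g_t\|_2\lesssim\delta$, while \eqref{g} and the Leibniz
rule give
$$
\|u\cdot\na u\|_{H^1}+\|\na^2g\|_2
\lesssim\|(u,\na u)\|_\infty\|\na u\|_{H^1}\lesssim\delta.
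$$
These bounds and \eqref{w} control the remaining terms of $E_I(u,\pi)$, namely
$u_t=\du-u\cdot\na u$, $\p_t\du=w_t+g_t$ and $\na^2\du=\na^2w+\na^2g$.
\end{proof}

\begin{rmk}
Differentiating along the flow is Hoff's idea \cite{Ho}, used for \eqref{INS}
in \cite{LZ,Z}. The symmetry behind the formula for $g_t$ is also exploited in
\cite{Z,HSWZZ}. For nearly constant densities, maximal regularity estimates
for time-weighted multiples of $\du$ are proved in \cite{DW,HSWZZ}. Here,
working with $\PP\du$ removes the pressure terms from the energy identity, and
the factor $t-s$ makes a separate $L^2$ energy estimate for $u_t$ or $\du$
unnecessary.
\end{rmk}

\appendix
\section{Tool box on Besov norms and smooth solutions}\label{app}

Let $\D_j=\varphi(2^{-j}|D|)$, $j\in\Z$, be the homogeneous dyadic blocks of
\cite[Chapter 2]{BCD}. The Besov and Chemin--Lerner norms are
$$
\|f\|_{\dot B^\sigma_{p,r}}\eqdefa
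\bigl\|(2^{j\sigma}\|\D_jf\|_p)_j\bigr\|_{\ell^r(\Z)},\qquad
\|f\|_{\wt L^q(I;\dot B^\sigma_{p,1})}\eqdefa
\sum_{j\in\Z}2^{j\sigma}\|\D_jf\|_{L^q(I;L^p)}.
$$
As in \cite{BCD}, the low frequency cut-offs $S_jf$ are required to tend to
$0$ uniformly as $j\to-\infty$. This holds for all the functions to which we
apply these norms, since each lies in some $L^p$ with $p<\infty$. By
Minkowski's inequality,
\begin{equation}\label{mink}
\|f\|_{L^q(I;\dot B^\sigma_{p,1})}\le\|f\|_{\wt L^q(I;\dot B^\sigma_{p,1})}.
\end{equation}
Bernstein's inequality $\|\D_jf\|_p\lesssim2^{-j}\|\D_j\na f\|_p$ implies
$\|\D_jf\|_p\lesssim\min(1,2^{-j})\|f\|_{W^{1,p}}$. Since
$\sum_j2^{j/2}\min(1,2^{-j})<\infty$, we get, for $1\le q\le\infty$,
\begin{equation}\label{embed}
\|f\|_{\wt L^q(I;\dot B^{1/2}_{p,1})}\lesssim\|f\|_{L^q(I;W^{1,p})},\qquad
\|f\|_{\wt L^q(I;B^{3/2})}\lesssim\|\na f\|_{L^q(I;H^1)}.
\end{equation}

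From the classical theory of \eqref{INS} we take the following statement.

\begin{thm}[see \cite{D04,D06}]\label{local}
If $c_0\le\rho_0\le C_0$, $(\rho_0-c_0,u_0)\in H^\infty$ and $\dive u_0=0$,
then \eqref{INS} has a unique smooth solution on a maximal interval
$[0,T^*[$, where $0<T^*\le\infty$.
\end{thm}

Smoothness in time follows here from the continuity of $(\rho-c_0,u)$ in
$H^\infty$, by \eqref{INS} and the elliptic equation
$\dive(\rho^{-1}\na\pi)=\dive(\rho^{-1}\D u-u\cdot\na u)$. Much sharper
continuation criteria than the next one are known. We include its routine
proof for completeness.

\begin{lem}\label{continuation}
If $T^*<\infty$, then
$\|u\|_{L^\infty(0,T^*;W^{1,\infty})}+\|\du\|_{L^2(0,T^*;H^2)}=\infty$.
\end{lem}

\begin{proof}
Suppose that both norms are finite. Then $\du\in L^2(0,T^*;L^\infty)$, and
$\na\rho$ is bounded by the transport equation. For $|\alpha|\le m$,
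\begin{align*}
D_t\p^\alpha(\rho-c_0)&=-[\p^\alpha;u^i]\p_i\rho,\\
\rho\,\p^\alpha u_t-\D\p^\alpha u+\na\p^\alpha\pi
&=-\rho\,\p^\alpha(u\cdot\na u)-[\p^\alpha;\rho]\du.
\end{align*}
Recall Moser's inequality \cite[Proposition 2.1]{Ma}: for $|\alpha|=l\ge1$,
$$
\|[\p^\alpha;a]h\|_2\le
C_l\bigl(\|\na a\|_\infty\|\na^{l-1}h\|_2+\|h\|_\infty\|\na^la\|_2\bigr).
$$
It controls both commutators, and gives
$\|u\cdot\na u\|_{H^m}\le K\|\na u\|_{H^m}$. Here $K$ may depend on $m$ and on
the solution, but not on $t$. Apply the $L^2$ transport estimate to the first
equation and Lemma \ref{stokes} to the second. For $m\ge1$, the quantity
$X_m\eqdefa\|\rho-c_0\|_{H^m}^2+\|\na u\|_{H^m}^2$ then satisfies
$$
X_m'+c\|\du\|_{H^m}^2\le K\bigl(1+\|\du\|_\infty^2\bigr)X_m
+K\|\du\|_{H^{m-1}}^2.
$$
By Gronwall's lemma and induction on $m$, each $X_m$ is bounded and
$\du\in L^2(0,T^*;H^m)$. Hence $\rho_t,u_t\in L^2(0,T^*;H^m)$ for all $m$, and
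$(\rho-c_0,u)$ has a limit in $H^\infty$ as $t\to T^*$. Theorem \ref{local}
then extends the solution beyond $T^*$, a contradiction.
\end{proof}

\end{document}
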